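\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tp}{{\mathsf{T}}}
\DeclareMathOperator{\tr}{tr}

\title{Isospectral surface amalgams which are neither commensurable nor quasi-isometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer Reid's question on isospectrality and commensurability in the negative for hyperbolic surface amalgams. The length spectrum of an amalgam, counted with multiplicity, does not determine the commensurability class of its fundamental group, or even its quasi-isometry class. Our examples have equal Laplace spectra as well. We give a non-commensurable pair with Euler characteristic $-8$, and we show that the largest isospectral family with $|\chi|\le N$ and pairwise non-quasi-isometric fundamental groups has $N^{\Theta(N)}$ members. We also obtain isospectral compact quotients of Fuchsian buildings which are not quasi-isometric. The main tool is a criterion for isospectrality which involves only the pairwise incidences of the gluing curves.
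\end{abstract}

\maketitle

\section{Introduction}

The \emph{length spectrum} of a compact, negatively curved space is the list of lengths of its primitive closed geodesics, each repeated according to its multiplicity. Hyperbolic surfaces with the same length spectrum need not be isometric, by work of Vign\'eras~\cite{vigneras} and Sunada~\cite{sunada}. Both of their constructions produce surfaces with a common finite cover, and Reid~\cite{reid} asked whether this is unavoidable.

A \emph{hyperbolic surface amalgam} is made from compact hyperbolic surfaces with geodesic boundary by gluing the boundary curves together, at least three at a time. These spaces were introduced by Buyalo~\cite{buyalo} and Lafont~\cite{lafont}. They are locally CAT$(-1)$, and, like surfaces, they are determined by their marked length spectrum~\cite{wu-mls}. Wu~\cite{wu} took up Reid's question in this setting.

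\begin{question}\label{q:reid}
Must two hyperbolic surface amalgams with the same length spectrum be commensurable?
\end{question}

Wu constructed non-isometric, and even non-homeomorphic, amalgams with the same length spectrum. She also constructed non-commensurable amalgams with the same \emph{set} of lengths, that is, with multiplicities disregarded. This left Question~\ref{q:reid} itself open. In this paper we show that the answer is no, whether commensurability is understood metrically or topologically, and that it remains no if commensurability is weakened to quasi-isometry. We describe the results informally first; the precise statements are in Section~\ref{sec:statements}.

Theorem~\ref{thm:trivalent} gives non-commensurable isospectral amalgams in which exactly three surfaces meet along each gluing curve. The smallest of these consist of five pairs of pants and one three-holed torus. Theorem~\ref{thm:latin} produces much larger families from Latin squares. In one of them the fundamental groups are pairwise not quasi-isometric. In a second they are all quasi-isometric but pairwise non-commensurable. In a third the amalgams are all homeomorphic, but their universal covers are pairwise non-isometric. The first two families are as large as the number of homeomorphism types permits, up to a constant factor in the exponent (Corollary~\ref{cor:count}). Finally, Theorem~\ref{thm:buildings} shows that the same failure occurs for quotients of Fuchsian buildings.

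Isospectrality is proved in Section~\ref{sec:criterion}. Suppose an amalgam is assembled from copies of a few model surfaces. We show that its spectra depend only on how many copies of each model join each \emph{pair} of gluing curves. A pair of pants meets \emph{three} gluing curves, so the pants can be rearranged without changing these numbers. The proof is a form of the transplantation method of Buser~\cite{buser-iso} and B\'erard~\cite{berard}, which Wu also adapted to amalgams. Here the transplantation matrix comes from an equality of Gram matrices, and not from a finite group. The same linear algebra underlies classical constructions of cospectral graphs, such as Latin square graphs~\cite{bose} and Godsil--McKay switching~\cite{godsil-mckay}. See~\cite{kurasov-muller} for related constructions of metric graphs.

We distinguish quasi-isometry classes using Bowditch's JSJ tree~\cite{bowditch}. To distinguish commensurability classes, we follow Crisp--Paoluzzi~\cite{crisp-paoluzzi}, Stark~\cite{stark} and Dani--Stark--Thomas~\cite{dst} in combining Lafont's topological rigidity theorem with a comparison of Euler characteristics in a common cover. The classifications in those papers apply when the graph of incidences is a small tree, and our graphs contain cycles. In Section~\ref{sec:kappa} we therefore define a numerical invariant which makes sense for every amalgam.

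We close this overview with some earlier work on Reid's question in other settings. The answer is positive for arithmetic hyperbolic surfaces and $3$-manifolds~\cite{reid,chlr}. Lubotzky, Samuels and Vishne~\cite{lsv} found non-commensurable isospectral quotients of symmetric spaces and Euclidean buildings of higher rank. These have a common universal cover, so their fundamental groups are quasi-isometric. For non-arithmetic closed surfaces the question appears to be open (see~\cite{battista-souto}), and we do not settle it here; see Section~\ref{sec:discussion}. As for the size of isospectral families of closed surfaces of genus $g$, Brooks, Gornet and Gustafson~\cite{bgg} constructed families with $g^{c\log g}$ members, and Parlier~\cite{parlier} proved an upper bound of the form $g^{Cg}$.

\subsection{Definitions and statements of results}\label{sec:statements}

It will be convenient to allow gluing curves of low valence in some auxiliary spaces.

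\begin{definition}[Assemblies and amalgams]
An \emph{assembly} is a connected space $X$ built from finitely many circles, the \emph{gluing curves}, and a nonempty finite collection of \emph{chambers}. Each chamber is a compact, connected, orientable surface with nonempty boundary and negative Euler characteristic. The boundary components of the chambers are called \emph{sides}, and each side is identified with a gluing curve by a homeomorphism. The \emph{valence} of a gluing curve is the number of sides identified with it.

A \emph{surface amalgam} is an assembly in which every valence is at least $3$. It is \emph{trivalent} if every valence equals $3$. It is \emph{hyperbolic} if the chambers carry hyperbolic metrics with geodesic boundary and the identifications are isometries.
\end{definition}

\begin{definition}[Isospectrality]\label{def:iso}
Let $X$ be a hyperbolic surface amalgam. Let $H^1(X)$ be the space of families $u=(u_P)$, with $u_P\in H^1(P)$ for each chamber $P$, such that along each gluing curve the traces from all of its sides agree. The \emph{Laplacian} of $X$ is the self-adjoint operator on $L^2(X)$ associated to the form $\sum_P\int_P|\nabla u_P|^2$ on $H^1(X)$. Its spectrum is discrete, by Rellich's theorem.

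We call two amalgams \emph{isospectral} if they have the same length spectrum \emph{and} the same Laplace spectrum, both counted with multiplicity.
\end{definition}

We count oriented closed geodesics. Counting unoriented ones, or including non-primitive ones, gives equivalent information. Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index. If $\pi_1(X)$ and $\pi_1(X')$ are not commensurable, then $X$ and $X'$ have no common finite cover, even topologically.

\begin{thm}\label{thm:trivalent}
There are two isospectral trivalent hyperbolic surface amalgams of Euler characteristic $-8$ whose fundamental groups are not commensurable. Moreover, for every $m$ there are $m$ isospectral trivalent hyperbolic surface amalgams whose fundamental groups are pairwise non-commensurable.
\end{thm}

For $n\ge 3$, put
\[
\Lambda_n=\frac{(n!)^{n-2}\,((n-2)!)^{n-1}}{n^{n(n-2)}}.
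\]
By Stirling's formula, $\Lambda_n=n^{(1-o(1))n^2}$.

\begin{thm}\label{thm:latin}
For each $n\ge3$, each of the following exists.
\begin{enumerate}
\item A family of at least $\Lambda_n$ isospectral hyperbolic surface amalgams, with $\chi=-(n^2+6)$, whose fundamental groups have pairwise non-homeomorphic Gromov boundaries. In particular, no two of these groups are quasi-isometric.
\item A family of at least $\Lambda_n$ isospectral hyperbolic surface amalgams, with $\chi=-(n^2+4n+12)$, whose fundamental groups are all quasi-isometric but pairwise non-commensurable.
\item A family of $n!$ isospectral hyperbolic surface amalgams which are all homeomorphic, but whose universal covers are pairwise non-isometric. In particular, no two of them have isometric finite covers.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:count}
Let $q(N)$ be the largest size of a family of isospectral hyperbolic surface amalgams with $|\chi|\le N$ whose fundamental groups are pairwise not quasi-isometric. Then, as $N\to\infty$,
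\[
N^{(1/2-o(1))N}\le q(N)\le N^{(3+o(1))N}.
\]
The same bounds hold for families whose fundamental groups are all quasi-isometric but pairwise non-commensurable.
\end{cor}

Fuchsian buildings form another class of branched hyperbolic surfaces. Their definition is recalled in Section~\ref{sec:buildings}.

\begin{thm}\label{thm:buildings}
There are two isospectral compact complexes, each covered by a Fuchsian building, whose fundamental groups are not quasi-isometric.
\end{thm}

\section{Preliminaries}

Section~\ref{sec:covers} concerns finite covers and topological rigidity, and Section~\ref{sec:jsj} the JSJ tree. We describe the geodesics of an amalgam in Section~\ref{sec:geodesics}, and record a fact from linear algebra in Section~\ref{sec:gram}.

\subsection{Finite covers}\label{sec:covers}

A connected finite cover $Y$ of an assembly $X$ is again an assembly. Its gluing curves and chambers are the components of the preimages of those of $X$. Suppose that a side $s$ of $X$ lies on the gluing curve $c$. Since $s\to c$ is a homeomorphism, each gluing curve $\tilde c$ over $c$ carries exactly one side over $s$, and this side covers $s$ with the same degree as $\tilde c$ covers $c$. In particular, valences are preserved.

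An \emph{isomorphism} of assemblies is a homeomorphism which takes the union of the gluing curves onto the union of the gluing curves. It induces bijections on gluing curves, chambers and sides, preserving incidences and the Euler characteristics of chambers. In a surface amalgam the gluing curves are exactly the non-manifold points, so every homeomorphism of surface amalgams is an isomorphism.

\begin{thm}[Lafont {\cite[Theorem 1.2]{lafont}}]\label{thm:lafont}
Surface amalgams with isomorphic fundamental groups are homeomorphic. Consequently, if $X$ and $X'$ are surface amalgams with commensurable fundamental groups, then they have isomorphic finite covers.
\end{thm}

\subsection{The JSJ tree}\label{sec:jsj}

Let $X$ be a surface amalgam. By a \emph{lift} of a gluing curve or chamber we mean a component of its preimage in the universal cover. Let $\cT(X)$ be the tree with one vertex for each such lift, where a lift of a gluing curve is adjacent to the lifts of chambers containing it. This is the Bass--Serre tree of the decomposition of $X$ into gluing curves and chambers. It has the following local structure.
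\begin{itemize}
\item A lift of a gluing curve $c$ has one neighbor for each side on $c$, namely a lift of the chamber to which that side belongs.
\item A lift of a chamber $P$ is adjacent to infinitely many lifts of each gluing curve meeting $P$, and to no other vertices.
\end{itemize}
Thus the lifts of gluing curves are the vertices of finite valence. The tree $\cT(X)$ is Bowditch's JSJ tree for the hyperbolic group $\pi_1(X)$; see~\cite[Section 4.1]{malone}.

\begin{thm}\label{thm:jsj}
For surface amalgams $X$ and $X'$, the following are equivalent:
\begin{enumerate}
\item $\pi_1(X)$ and $\pi_1(X')$ are quasi-isometric;
\item $\pi_1(X)$ and $\pi_1(X')$ have homeomorphic Gromov boundaries;
\item $\cT(X)$ and $\cT(X')$ are isomorphic.
\end{enumerate}
\end{thm}

The implication (1)$\Rightarrow$(2) is standard, (2)$\Rightarrow$(3) is due to Bowditch~\cite{bowditch}, and (3)$\Rightarrow$(1) is due to Malone~\cite[Theorem 4.14]{malone}; see also Cashen--Martin~\cite{cashen-martin}. In particular, the fundamental groups of all trivalent amalgams are quasi-isometric.

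\subsection{Geodesics}\label{sec:geodesics}

A hyperbolic surface amalgam $X$ is locally CAT$(-1)$, by the gluing theorem~\cite[II.11.1]{bh}. It therefore has finitely many closed geodesics of length below any given bound.

A small ball about a point $x$ of a gluing curve is a union of hyperbolic half-discs, one for each side, glued along their diameter. Any two of the half-discs form a hyperbolic disc. This disc is isometrically embedded, since folding the other half-discs onto one of the two gives a $1$-Lipschitz retraction. Near $x$, a geodesic through $x$ consists of two radii. These lie in a common disc, and so form a diameter of it. Conversely, every such diameter is a geodesic. We obtain:

\begin{lemma}\label{lem:geodesics}
A closed geodesic which meets a gluing curve is either contained in that curve, or meets the gluing curves only finitely many times. In the second case it passes each time from one side to a different side, transversally, and the component of its velocity along the gluing curve is unchanged. Conversely, a closed path made of geodesic arcs in chambers which are joined in this way is a closed geodesic. \qed
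\end{lemma}

\subsection{Gram matrices}\label{sec:gram}

\begin{lemma}\label{lem:gram}
If $A$ and $A'$ are real matrices of the same size with $A^\tp A=A'^\tp A'$, then $A'=QA$ for some orthogonal matrix $Q$.
\end{lemma}

\begin{proof}
We have $|Ax|=|A'x|$ for all $x$. So $Ax\mapsto A'x$ is a well-defined isometry between the column spaces, and it extends to an orthogonal map.
\end{proof}

\section{A criterion for isospectrality}\label{sec:criterion}

In this section we prove Theorem~\ref{thm:criterion}, which gives the isospectrality of all of our amalgams. We construct the transplantation matrices in Section~\ref{sec:matrices}, and apply them to the two spectra in Sections~\ref{sec:length} and~\ref{sec:laplace}.

Let $\bS=\R/\Z$ be the oriented circle of length $1$. A \emph{model} is a compact, connected, orientable hyperbolic surface with nonempty geodesic boundary, together with a numbering of its boundary components and an isometry from each of them to $\bS$. Every compact, connected, orientable surface with nonempty boundary and $\chi<0$ can be made into a model.

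Fix models $F_1,\dots,F_s$ and a finite set $\cC$. We say that an amalgam is \emph{built from} these data if its gluing curves are copies of $\bS$ indexed by $\cC$, each chamber is a copy of a specified model, and the sides are attached by the given isometries. Such an amalgam is described by saying on which gluing curve each side lies.

\begin{definition}[Pair counts]
Let $i$ and $j$ be boundary components of $F_t$, possibly equal, and let $c,c'\in\cC$. The \emph{pair count} $g_t(i,c;j,c')$ is the number of copies of $F_t$ whose $i$th side lies on $c$ and whose $j$th side lies on $c'$.
\end{definition}

\begin{thm}\label{thm:criterion}
Let $X$ and $X'$ be hyperbolic surface amalgams built from the same models and the same set $\cC$. If they have the same pair counts, then they are isospectral.
\end{thm}

\subsection{Transplantation matrices}\label{sec:matrices}

The number of copies of $F_t$ is $m_t=\sum_c g_t(1,c;1,c)$, so it is the same in $X$ and in $X'$. Number these copies from $1$ to $m_t$ in each amalgam.

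A \emph{side type} is a pair $\sigma=(t,i)$, where $i$ is a boundary component of $F_t$. Let $N_\sigma$ be the $m_t\times\cC$ matrix whose $(p,c)$ entry is $1$ if the $i$th side of the $p$th copy of $F_t$ in $X$ lies on $c$, and is $0$ otherwise. Define $N'_\sigma$ in the same way for $X'$. The $(c,c')$ entry of $N_{(t,i)}^\tp N_{(t,j)}$ is $g_t(i,c;j,c')$. Hence for each $t$, the block matrices $(N_{(t,1)}\,|\,N_{(t,2)}\,|\cdots)$ and $(N'_{(t,1)}\,|\,N'_{(t,2)}\,|\cdots)$ satisfy the hypothesis of Lemma~\ref{lem:gram}. We obtain orthogonal $m_t\times m_t$ matrices $Q_t$ with
\begin{equation}\label{eq:Q}
Q_tN_{(t,i)}=N'_{(t,i)}\qquad\text{for all $t$ and $i$.}
\end{equation}

For side types $\sigma=(t,i)$ and $\tau=(u,j)$, define an $m_t\times m_u$ matrix by
\[
K_{\sigma\tau}=\begin{cases}N_\sigma N_\tau^\tp & \text{if }\sigma\ne\tau,\\ N_\sigma N_\sigma^\tp-I&\text{if }\sigma=\tau.\end{cases}
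\]
Consider the $i$th side of the $p$th copy of $F_t$ and the $j$th side of the $p'$th copy of $F_u$. The $(p,p')$ entry of $K_{\sigma\tau}$ is $1$ if these are distinct sides on the same gluing curve, and is $0$ otherwise. Define $K'_{\sigma\tau}$ likewise. By~\eqref{eq:Q} and orthogonality,
\begin{equation}\label{eq:K}
K'_{\sigma\tau}=Q_tK_{\sigma\tau}Q_u^{-1}.
\end{equation}

\subsection{The length spectrum}\label{sec:length}

The primitive closed geodesics contained in gluing curves are the gluing curves themselves, with either orientation. Those which miss the gluing curves lie in the interiors of chambers. Since $\cC$ and the numbers $m_t$ are the same for $X$ and $X'$, these two kinds of geodesics contribute equally to the two length spectra. By Lemma~\ref{lem:geodesics}, every other closed geodesic crosses the gluing curves a finite, positive number of times.

An \emph{arc} is an oriented geodesic segment in a model which meets the boundary exactly in its endpoints. At each endpoint an arc has a \emph{position} in $\bS$ and a \emph{slope}, the latter being the component of its unit velocity in the positive direction of $\bS$. An \emph{itinerary} is a sequence of arcs $(\alpha_1,\dots,\alpha_k)$ in which the final position and slope of $\alpha_r$ equal the initial position and slope of $\alpha_{r+1}$, for all $r$ modulo $k$. Itineraries depend only on the models.

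Fix an itinerary. Suppose that $\alpha_r$ lies in $F_{t_r}$, begins on the side type $\sigma_r$, and ends on the side type $\tau_r$. A \emph{realization} of the itinerary in $X$ is a closed geodesic, parametrized so as to start at a crossing, whose successive arcs in chambers are copies of $\alpha_1,\dots,\alpha_k$. By Lemma~\ref{lem:geodesics}, a realization amounts to a choice of indices $p_r\in\{1,\dots,m_{t_r}\}$ such that $K_{\tau_r\sigma_{r+1}}(p_r,p_{r+1})=1$ for all $r$ modulo $k$. So the number of realizations is
\begin{equation}\label{eq:trace}
\tr\bigl(K_{\tau_1\sigma_2}K_{\tau_2\sigma_3}\cdots K_{\tau_k\sigma_1}\bigr).
\end{equation}
By~\eqref{eq:K}, the corresponding product for $X'$ is the conjugate of this one by $Q_{t_1}$. Hence each itinerary has equally many realizations in $X$ and in $X'$.

Let $a(k,\lambda)$ be the number of parametrized closed geodesics of length $\lambda$, primitive or not, which start at a crossing and have $k$ crossings in all. This number is finite. Each such geodesic realizes exactly one itinerary, so $a(k,\lambda)$ is the same for $X$ and $X'$. Let $b(k,\lambda)$ be the number of unparametrized, oriented, primitive closed geodesics of length $\lambda$ with $k$ crossings. Each of these has exactly $k$ parametrizations which start at a crossing. Therefore
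\begin{equation}\label{eq:primitive}
a(k,\lambda)=\sum_{e\mid k}\frac ke\; b\Bigl(\frac ke,\frac\lambda e\Bigr).
\end{equation}
By induction on $k$, the numbers $b(k,\lambda)$ are the same for $X$ and $X'$. Summing over $k$ shows that the length spectra agree.

\subsection{The Laplace spectrum}\label{sec:laplace}

Regard a function $u$ on $X$ as a family of vector-valued functions $u_t:F_t\to\R^{m_t}$, and define a function $Uu$ on $X'$ by $(Uu)_t=Q_tu_t$. Each $Q_t$ is a constant orthogonal matrix. So $U:L^2(X)\to L^2(X')$ is unitary, and it preserves both the condition that every $u_t$ be of class $H^1$ and the sum $\sum_t\int|\nabla u_t|^2$.

If every $u_t$ is of class $H^1$, then $u\in H^1(X)$ exactly when there is a function $\varphi:\bS\to\R^{\cC}$ such that, for all $t$ and $i$, the trace of $u_t$ on the $i$th boundary component of $F_t$ is $N_{(t,i)}\varphi$. By~\eqref{eq:Q}, this holds if and only if the traces of $Uu$ are the functions $N'_{(t,i)}\varphi$. Thus $U$ maps $H^1(X)$ onto $H^1(X')$ and identifies the two forms. It follows that $U$ conjugates one Laplacian to the other. This completes the proof of Theorem~\ref{thm:criterion}. \qed

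\section{A commensurability invariant}\label{sec:kappa}

In this section we attach to each assembly a number $\kappa$, and show that it is unchanged in finite covers.

\begin{definition}
A \emph{weighting} of an assembly $X$ is a function $w$ from its gluing curves to the positive reals. Write $c(s)$ for the gluing curve on which the side $s$ lies. For each chamber $P$, put
\[
\rho_w(P)=\frac1{|\chi(P)|}\sum_{s\text{ a side of }P}w(c(s)),
\qquad\text{and define}\qquad
\kappa(X)=\inf_w\ \frac{\max_P\rho_w(P)}{\min_P\rho_w(P)}.
\]
\end{definition}

If $w$ records the lengths of the gluing curves in a hyperbolic metric, then $\rho_w(P)$ is $2\pi$ times the ratio of the perimeter of $P$ to its area. So $\kappa$ measures how nearly this ratio can be made constant. Isomorphic assemblies have the same value of $\kappa$.

\begin{example}\label{ex:one-curve}
Suppose $X$ has a single gluing curve and each chamber has a single side. Then $\kappa(X)=\max_P|\chi(P)|/\min_P|\chi(P)|$. This is the ratio of the extreme entries of the Euler characteristic vector used in~\cite{stark,dst}.
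\end{example}

\begin{prop}\label{prop:kappa}
If $Y\to X$ is a finite cover of assemblies, then $\kappa(Y)=\kappa(X)$.
\end{prop}

\begin{proof}
Let $w$ be a weighting of $X$. For a gluing curve $\tilde c$ of $Y$ which covers $c$ with degree $d$, put $\tilde w(\tilde c)=d\,w(c)$. Suppose the chamber $\tilde P$ covers $P$ with degree $e$. The sides of $\tilde P$ over a given side of $P$ have degrees summing to $e$, and $\chi(\tilde P)=e\chi(P)$. Hence $\rho_{\tilde w}(\tilde P)=\rho_w(P)$, and so $\kappa(Y)\le\kappa(X)$.

Now let $\tilde w$ be any weighting of $Y$, and let $D$ be the degree of the cover. Put $w(c)=\frac1D\sum_{\tilde c}\tilde w(\tilde c)$, the sum being over the gluing curves above $c$. Each of these curves carries exactly one side over each side on $c$. Thus for every chamber $P$ of $X$,
\[
\rho_w(P)=\sum_{\tilde P\text{ over }P}\frac{|\chi(\tilde P)|}{D\,|\chi(P)|}\ \rho_{\tilde w}(\tilde P).
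\]
The coefficients are positive and sum to $1$. So all values of $\rho_w$ lie between the least and greatest values of $\rho_{\tilde w}$, and $\kappa(X)\le\kappa(Y)$.
\end{proof}

Combining this with Theorem~\ref{thm:lafont} gives:

\begin{cor}\label{cor:kappa}
Surface amalgams with commensurable fundamental groups have the same value of $\kappa$. \qed
\end{cor}

\section{Trivalent amalgams}\label{sec:trivalent}

In this section we prove Theorem~\ref{thm:trivalent}. The construction is based on the two sets of triples
\[
\cE=\{000,\,011,\,101,\,110\}\qquad\text{and}\qquad\cO=\{111,\,100,\,010,\,001\}.
\]
In both sets, each coordinate takes each value twice, and each pair of distinct coordinates takes each pair of values once.

\subsection{Construction}

Fix $m\ge1$, and put $h_j=4m-3+2j$ for $1\le j\le m$. These are distinct odd numbers, with $h_1=4m-1\ge3$ and $h_m=6m-3$. Choose the following models:
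\begin{itemize}
\item a pair of pants $P$;
\item a sphere $B$ with $3m$ holes, so that $|\chi(B)|=3m-2$;
\item for each $j$, a surface $H_j$ of genus $(h_j-1)/2$ with three holes, so that $|\chi(H_j)|=h_j$.
\end{itemize}
Take $6m$ gluing curves $C(j,i,x)$, where $1\le j\le m$, $1\le i\le3$ and $x\in\{0,1\}$. Attach one copy of $B$ along the $3m$ curves $C(j,i,0)$. For each $j$, attach one copy of $H_j$ along the three curves $C(j,i,1)$.

For a triple $x_1x_2x_3$, let $P_j(x_1x_2x_3)$ denote a copy of $P$ whose $i$th side lies on $C(j,i,x_i)$. For $0\le k\le m$, we complete the amalgam $X_k$ by attaching four such copies for each $j$. We use the triples in $\cO$ if $j=k$, and the triples in $\cE$ if $j\neq k$.

Every gluing curve lies on two copies of $P$ and on one other chamber, so $X_k$ is trivalent. It is connected, because each $C(j,i,1)$ is joined by a copy of $P$ to a curve on $B$. The pair counts do not depend on $k$, by the property of $\cE$ and $\cO$ noted above. So $X_0,\dots,X_m$ are isospectral, by Theorem~\ref{thm:criterion}.

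\subsection{Non-commensurability}

\begin{lemma}\label{lem:kappaXk}
For $1\le k\le m$, we have $\kappa(X_k)=h_k$.
\end{lemma}

\begin{proof}
The chambers $P_k(111)$ and $H_k$ are attached to the same three curves. So $\rho_w(P_k(111))=h_k\,\rho_w(H_k)$ for every weighting $w$, and $\kappa(X_k)\ge h_k$.

For the reverse inequality, give each $C(j,i,0)$ weight $1$ and each $C(j,i,1)$ weight $h_j/3$. Then $\rho_w(H_j)=1$, and $\rho_w(B)=3m/(3m-2)$ lies in $[1,3]$. For $j\ne k$, the values of $\rho_w$ on the pants $P_j(\cdot)$ are $3$ and $1+2h_j/3$, and
\[
1+\tfrac23h_j\le1+\tfrac23h_m=h_1\le h_k.
\]
On the pants $P_k(\cdot)$ the values are $h_k$ and $2+h_k/3$. Since $h_k\ge3$, all values of $\rho_w$ lie in $[1,h_k]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trivalent}]
By Lemma~\ref{lem:kappaXk} and Corollary~\ref{cor:kappa}, the fundamental groups of $X_1,\dots,X_m$ are pairwise non-commensurable. This proves the second statement.

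For the first, take $m=1$. Then $B$ is a pair of pants and $H_1$ is a three-holed torus, so $\chi(X_0)=\chi(X_1)=-8$. We have $\kappa(X_1)=3$. In $X_0$, give the curves $C(1,i,0)$ weight $1/3$ and the curves $C(1,i,1)$ weight $1$. Then $\rho_w=1$ on $B$, $H_1$ and $P_1(000)$, and $\rho_w=7/3$ on the other three chambers. Hence $\kappa(X_0)\le7/3$, and $\pi_1(X_0)$ is not commensurable to $\pi_1(X_1)$.
\end{proof}

\section{Amalgams from Latin squares}\label{sec:latin}

We now prove Theorem~\ref{thm:latin} and Corollary~\ref{cor:count}. The amalgams are defined in Section~\ref{sec:latin-construction}. In Section~\ref{sec:recover} we show that a Latin square can be recovered from the JSJ tree once three gluing curves have been recognized. The three parts of the theorem differ in how gluing curves are recognized, and are proved in Sections~\ref{sec:part1}--\ref{sec:part3}.

\subsection{Construction}\label{sec:latin-construction}

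Fix $n\ge3$ and write $[n]=\{1,\dots,n\}$, with addition modulo $n$. A \emph{Latin square} is a subset $L\subset[n]^3$ such that any prescribed values of any two coordinates occur in exactly one element of $L$.

Take $3n$ gluing curves: the \emph{rows} $R_x$, the \emph{columns} $C_y$, and the \emph{symbols} $S_z$, for $x,y,z\in[n]$. Fix a model pair of pants $P$. For each $\ell=(x,y,z)\in L$, attach a copy $P_\ell$ of $P$ with its three sides on $R_x$, $C_y$ and $S_z$, in that order. Finally, attach a \emph{decoration}, by which we mean a fixed collection of models with one boundary component, each placed on a specified gluing curve. We call these chambers \emph{leaves}. The result is a hyperbolic surface amalgam $X_L$, in which each gluing curve has valence at least $n$.

\begin{lemma}\label{lem:latin-iso}
For a fixed decoration, the amalgams $X_L$ are all isospectral.
\end{lemma}

\begin{proof}
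Each gluing curve lies on exactly $n$ of the pants. Any two gluing curves of different kinds (row, column or symbol) lie on exactly one. The leaves do not depend on $L$. So the pair counts do not depend on $L$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

Call $L$ \emph{normalized} if it contains $(1,y,y)$, $(2,y,y+1)$ and $(x,1,x)$ for all $x,y\in[n]$.

\begin{lemma}\label{lem:latin-count}
There are at least $\Lambda_n$ normalized Latin squares.
\end{lemma}

\begin{proof}
By the Egorychev--Falikman bound for permanents, a $k\times n$ Latin rectangle can be extended by one row in at least $n!\,(1-k/n)^n$ ways; see~\cite[Chapter 17]{vlw}. So the number of Latin squares with the prescribed first two rows is at least
\[
\prod_{k=2}^{n-1}n!\Bigl(\frac{n-k}n\Bigr)^n=(n-2)!\,\Lambda_n.
\]
The permutations of the last $n-2$ rows act freely on these squares, and each orbit contains exactly one normalized square.
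\end{proof}

\subsection{Recovering the square}\label{sec:recover}

Let $\phi:\cT(X_L)\to\cT(X_{L'})$ be an isomorphism, where the two amalgams have the same decoration. We say that $\phi$ \emph{respects} the gluing curve $c$ if it maps the set of lifts of $c$ in $\cT(X_L)$ onto the set of lifts of $c$ in $\cT(X_{L'})$.

\begin{lemma}\label{lem:recover}
We have $L=L'$ in each of the following cases:
\begin{enumerate}
\item $\phi$ respects every gluing curve;
\item $L$ and $L'$ are normalized, and $\phi$ respects $R_1$, $R_2$ and $C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\phi$ respects two curves $c_1$ and $c_2$ of different kinds. Let $P_\ell$ and $P_{\ell'}$ be the unique chambers of $X_L$ and $X_{L'}$ which meet both, and let $c$ and $c'$ be the third curves on these chambers. We claim that
\begin{equation}\label{eq:third}
\phi\text{ maps the lifts of $c$ onto the lifts of $c'$.}
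\end{equation}
Let $v$ be a lift of $c$. It is adjacent to a lift $p$ of $P_\ell$. As $p$ is adjacent to lifts of both $c_1$ and $c_2$, so is $\phi(p)$, and hence $\phi(p)$ is a lift of $P_{\ell'}$. Its neighbor $\phi(v)$ is a lift of $c_1$, $c_2$ or $c'$. The first two are excluded, because $\phi$ respects $c_1$ and $c_2$. The same argument applies to $\phi^{-1}$, which proves~\eqref{eq:third}.

In case (1), apply~\eqref{eq:third} to a row and a column. Since $\phi$ respects $c$, we get $c=c'$. So $L$ and $L'$ have the same symbol in each row and column.

In case (2), we use~\eqref{eq:third} for triples which belong to both squares. If $C_y$ is respected, then the triples $(1,y,y)$ and $(2,y,y+1)$ show that $S_y$ and $S_{y+1}$ are respected. The triple $(1,y+1,y+1)$ then shows that $C_{y+1}$ is respected. By induction, all columns and symbols are respected. Finally, the triple $(x,1,x)$ shows that $R_x$ is respected, and we are in case (1).
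\end{proof}

\subsection{Distinct quasi-isometry classes}\label{sec:part1}

For the decoration, attach one, two and three one-holed tori to $R_1$, $R_2$ and $C_1$, respectively. Then $\chi(X_L)=-(n^2+6)$. These three curves have valences $n+1$, $n+2$ and $n+3$, and all other curves have valence $n$. So every isomorphism $\cT(X_L)\to\cT(X_{L'})$ respects $R_1$, $R_2$ and $C_1$.

By Lemma~\ref{lem:recover}(2), distinct normalized squares give non-isomorphic trees. Part (1) of Theorem~\ref{thm:latin} now follows from Theorem~\ref{thm:jsj} and Lemmas~\ref{lem:latin-iso} and~\ref{lem:latin-count}.

\subsection{Distinct commensurability classes}\label{sec:part2}

This time, attach two leaves to each row or column $c$, one of genus $1$ and the other of genus $g(c)$. We take $g(R_1)=2$, $g(R_2)=3$ and $g(C_1)=4$, and $g(c)=1$ for all other rows and columns. No leaves are attached to the symbols. Then $\chi(X_L)=-(n^2+4n+12)$.

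We first show that the groups $\pi_1(X_L)$ are all quasi-isometric. Sort the vertices of $\cT(X_L)$ into four classes: lifts of rows or columns, lifts of symbols, lifts of pants, and lifts of leaves. A vertex of the first class has $n$ neighbors in the third class and $2$ in the fourth. A vertex of the second class has $n$ neighbors, all in the third. A vertex of the third class has countably infinitely many neighbors in each of the first two classes. A vertex of the fourth class has countably infinitely many neighbors, all in the first. These rules do not involve $L$, and they allow a class-preserving isomorphism between any two of the trees to be built outward from a vertex. So Theorem~\ref{thm:jsj} applies.

Now suppose that $L$ and $L'$ are normalized, and that $\pi_1(X_L)$ and $\pi_1(X_{L'})$ are commensurable. By Theorem~\ref{thm:lafont}, there is an isomorphism $f:Y\to Y'$ between finite covers of $X_L$ and $X_{L'}$. The curves over symbols have valence $n$, and the others have valence $n+2$. A chamber of $Y$ or $Y'$ covers a leaf if and only if it meets no curve of valence $n$. Hence $f$ maps the union $V$ of the chambers covering leaves onto the corresponding union $V'\subset Y'$.

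For each row or column $c$, let $Z_c$ be the assembly consisting of $c$ and its two leaves. By Example~\ref{ex:one-curve}, $\kappa(Z_c)=2g(c)-1$. The $Z_c$ are disjoint, so each component of $V$ or $V'$ is a finite cover of one of them.

Let $\tilde c$ be a gluing curve of $Y$ over a row or column $c$, and suppose that $f(\tilde c)$ lies over $c'$. Then $f$ restricts to an isomorphism from the component of $V$ containing $\tilde c$, which covers $Z_c$, to a component of $V'$ covering $Z_{c'}$. By Proposition~\ref{prop:kappa}, $g(c)=g(c')$. Thus $\tilde c$ lies over $R_1$ if and only if $f(\tilde c)$ does, and similarly for $R_2$ and $C_1$.

A lift of $f$ to the universal covers therefore induces an isomorphism $\cT(X_L)\to\cT(X_{L'})$ which respects $R_1$, $R_2$ and $C_1$. By Lemma~\ref{lem:recover}(2), $L=L'$. Together with Lemmas~\ref{lem:latin-iso} and~\ref{lem:latin-count}, this proves part (2) of Theorem~\ref{thm:latin}.

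\subsection{Distinct universal covers}\label{sec:part3}

For a model $F$, let $D(F)$ be the set of distances between distinct boundary lines of its universal cover. This set is countable, and it depends only on the isometry type of the universal cover.

For each $\lambda>0$ there is a one-holed torus with boundary of length $1$ which contains an interior simple closed geodesic of length $\lambda$. Cutting along this geodesic leaves a pair of pants, which is a union of four congruent right-angled pentagons. The pentagon formula~\cite[Theorem 2.3.4]{buser-book} shows that the torus contains a geodesic arc, perpendicular to the boundary at both ends, whose length $d$ satisfies
\[
\sinh(d/2)\sinh(1/4)=\cosh(\lambda/2).
\]
This $d$ belongs to the set $D$ of the torus, and it takes uncountably many values as $\lambda$ varies. So we may choose, one after another, model one-holed tori $E_c$ for the $3n$ gluing curves $c$, in such a way that the universal covers of $P$ and of the $E_c$ are pairwise non-isometric. For the decoration, attach $E_c$ to $c$.

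For a permutation $\pi$ of $[n]$, let $L_\pi=\{(x,y,\pi(x)+y)\}$. These $n!$ Latin squares are distinct, and they differ only by relabeling the rows. Any two of the leaves are homeomorphic by a map which respects the parametrizations of their boundaries. Hence the amalgams $X_{L_\pi}$ are all homeomorphic, and they are isospectral by Lemma~\ref{lem:latin-iso}.

An isometry between the universal covers of two of these amalgams preserves the set of non-manifold points. So it induces an isomorphism of JSJ trees, and it maps lifts of chambers isometrically to lifts of chambers. By our choice of leaves, it maps the lifts of $E_c$ onto the lifts of $E_c$. The lifts of $c$ are exactly the neighbors of these vertices, so every $c$ is respected. By Lemma~\ref{lem:recover}(1), the two squares are equal. This completes the proof of Theorem~\ref{thm:latin}. \qed

\subsection{Counting}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
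Take the largest $n$ with $n^2+4n+12\le N$. Then $n^2=(1-o(1))N$, so $\Lambda_n=N^{(1/2-o(1))N}$. The lower bounds follow from parts (1) and (2) of Theorem~\ref{thm:latin}.

For the upper bounds, it is enough to count homeomorphism types of amalgams with $|\chi|=M\le N$. Here $M$ is the sum of the numbers $|\chi(P)|$. A chamber with $|\chi(P)|=e$ is determined by its number of sides, which is at most $e+2\le3e\le3^e$. There are fewer than $2^M$ ways to write $M$ as an ordered sum of positive integers. So there are at most $6^M$ possible lists of chambers, each with at most $3M$ sides in total. The amalgam is then determined by a partition of the sides into gluing curves and an orientation of each side. This gives at most $6^M(3M)^{3M}2^{3M}$ types. The sum over $M\le N$ is $N^{(3+o(1))N}$.
\end{proof}

\section{Fuchsian buildings}\label{sec:buildings}

In this section we prove Theorem~\ref{thm:buildings}. The argument follows Section~\ref{sec:criterion}, with projective planes in place of Latin squares.

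Let $R$ be a compact hyperbolic polygon whose angles are submultiples of $\pi$. A \emph{Fuchsian building} with chamber $R$ is a thick, locally finite building whose apartments are hyperbolic planes, tessellated by the reflected images of $R$. We need two facts.
\begin{enumerate}
\item[(F1)] Let a finite connected complex be made of copies of $R$, glued along corresponding sides. Suppose that the link of each vertex of angle $\pi/m$ is a thick generalized $m$-gon. Then its universal cover is a Fuchsian building (Tits~\cite{tits}; see Gaboriau--Paulin~\cite{gaboriau-paulin}).
\item[(F2)] A quasi-isometry between Fuchsian buildings which admit cocompact lattices is at finite distance from an isomorphism (Xie~\cite[Theorem 1.1]{xie}).
\end{enumerate}
The complexes in (F1) are locally CAT$(-1)$. Their Laplacians are defined as in Definition~\ref{def:iso}, with traces required to agree along edges.

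\subsection{Construction}

Let $R$ be a quadrilateral with consecutive sides $s_1,\dots,s_4$, with angle $\pi/3$ between $s_1$ and $s_2$, and with three right angles. Given a projective plane $\Pi$ of order $q$, let $\Delta$ be the set of triples $(f,a,b)$, where $f$ is a flag of $\Pi$ and $a,b\in\{1,2,3\}$.

For each $i$ we partition $\Delta$ into \emph{$i$-panels}. Two triples lie in the same $i$-panel if they differ at most in the line of $f$ (for $i=1$), in the point of $f$ (for $i=2$), in $a$ (for $i=3$), or in $b$ (for $i=4$). Form $Y_\Pi$ from $\Delta\times R$ by identifying the copies of $s_i$ within each $i$-panel.

The link of a vertex of angle $\pi/3$ is the incidence graph of $\Pi$. The other links are the complete bipartite graphs $K_{q+1,3}$ and $K_{3,3}$. So (F1) applies.

Let $E_i$ be the $\Delta\times\Delta$ matrix whose entry is $1$ for two triples in the same $i$-panel, and is $0$ otherwise. Let $\Pi'$ be a second plane of order $q$, with corresponding matrices $E'_i$.

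\begin{lemma}\label{lem:planes}
There is an orthogonal matrix $Q$ with $QE_iQ^{-1}=E_i'$ for $1\le i\le4$.
\end{lemma}

\begin{proof}
Let $A$ be the point--line incidence matrix of $\Pi$, and let $N_1$ and $N_2$ be its flag--point and flag--line incidence matrices. We use primes for $\Pi'$, and write $J$ for an all-ones matrix. Since $A^\tp A=qI+J=A'^\tp A'$, Lemma~\ref{lem:gram} gives an orthogonal $O$ with $OA=A'$.

We have $N_i^\tp N_i=(q+1)I$ and $N_1^\tp N_2=A$, and likewise for $\Pi'$. So $(N_1\,|\,N_2)$ and $(N_1'O\,|\,N_2')$ have the same Gram matrix. By Lemma~\ref{lem:gram} again, there is an orthogonal $Q_0$ with $Q_0N_1=N_1'O$ and $Q_0N_2=N_2'$. Now $E_i=N_iN_i^\tp\otimes I\otimes I$ for $i=1,2$, while $E_3=I\otimes J\otimes I$ and $E_4=I\otimes I\otimes J$. So we may take $Q=Q_0\otimes I\otimes I$.
\end{proof}

\subsection{Isospectrality}

\begin{prop}\label{prop:buildings}
If $\Pi$ and $\Pi'$ have the same order, then $Y_\Pi$ and $Y_{\Pi'}$ are isospectral.
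\end{prop}

\begin{proof}
The space $H^1(Y_\Pi)$ consists of the $H^1$ functions $u:R\to\R^\Delta$ whose trace on each $s_i$ takes values in the image of $E_i$. As in Section~\ref{sec:laplace}, the map $u\mapsto Qu$ conjugates one Laplacian to the other.

For the length spectrum, cut a closed geodesic at each moment when the open cell containing it changes, and project the pieces to $R$. This gives a closed chain of segments $\alpha_1,\dots,\alpha_k$, each of which either is a side of $R$ or crosses the interior of $R$ from boundary to boundary. Fix such a chain. We count the sequences $(d_1,\dots,d_k)$ in $\Delta$ for which the segments $\{d_r\}\times\alpha_r$ form a closed geodesic. Every parametrized closed geodesic with this chain arises from the same number of sequences, namely the product of the panel sizes over those $\alpha_r$ which are sides. This number is the same for $\Pi$ and $\Pi'$.

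Let $x\in\partial R$ be the point where $\alpha_r$ meets $\alpha_{r+1}$. The reflections in the one or two sides containing $x$ generate a finite Coxeter group $W_x$. The triples whose copies of $x$ are identified with that of $d_r$ form a building of type $W_x$. The condition at $x$ is that $d_{r+1}$ lies in this building, and that the two segments make an angle of $\pi$. Any two chambers of a building lie in a common apartment, so this angle depends only on the two segments in $R$ and on the Weyl distance $w\in W_x$ from $d_r$ to $d_{r+1}$.

If $w$ has a reduced expression with letters $i_1,\dots,i_l$, then two chambers are at Weyl distance $w$ exactly when they are joined by a gallery of this type, and that gallery is unique. So the relation of being at Weyl distance $w$ has matrix $(E_{i_1}-I)\cdots(E_{i_l}-I)$. It follows that the condition at $x$ is encoded by a $0$--$1$ matrix $M_r$ which is a polynomial in the $E_i$, and that the polynomial does not depend on $\Pi$.

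The number of sequences is $\tr(M_1\cdots M_k)$. By Lemma~\ref{lem:planes}, it is the same for $\Pi$ and $\Pi'$. We pass from parametrized to primitive closed geodesics exactly as in~\eqref{eq:primitive}, with cut points in place of crossings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:buildings}]
Let $\Pi$ be the Desarguesian plane of order $9$, and let $\Pi'$ be a non-Desarguesian plane of order $9$. Since $\Pi$ is self-dual, the two incidence graphs are not isomorphic. These graphs are the only vertex links of girth $6$, so the universal covers of $Y_\Pi$ and $Y_{\Pi'}$ are non-isomorphic Fuchsian buildings. By (F2) they are not quasi-isometric, and hence neither are the two fundamental groups. The complexes are isospectral by Proposition~\ref{prop:buildings}.
\end{proof}

\section{Discussion}\label{sec:discussion}

We end by indicating the limits of the construction.

Our examples depend on branching. In Section~\ref{sec:trivalent}, the four pants indexed by $\cE$ already form a closed surface, as do the four indexed by $\cO$. These two surfaces are isometric, since exchanging $0$ and $1$ carries $\cE$ to $\cO$. The patterns become different only when further chambers are attached to tell the curves $C(j,i,0)$ from the curves $C(j,i,1)$, and this raises the valence to $3$. So the construction gives no counterexample to Reid's question for closed surfaces.

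On the other hand, no coincidence among lengths is involved. The proof of Theorem~\ref{thm:criterion} works for any choice of metrics on the models. The amalgams of Theorem~\ref{thm:trivalent} and of Theorem~\ref{thm:latin}(1) and (2) can therefore be deformed simultaneously, by varying the metric on any model of positive genus, and they remain isospectral.

Corollary~\ref{cor:count} determines $\log q(N)$ only up to a constant factor. Also, the valences in Theorem~\ref{thm:latin} grow like $\sqrt N$, while the trivalent families of Theorem~\ref{thm:trivalent} are much smaller.

\begin{question}
Does $\log q(N)/(N\log N)$ converge, and if so, is the limit $1/2$? Are there isospectral families of $N^{cN}$ trivalent amalgams with $|\chi|\le N$ and pairwise non-commensurable fundamental groups, for some $c>0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{battista-souto} L.~Battista and J.~Souto, \emph{Can you hear the shape of a hyperbolic surface? Now for real}, arXiv:2604.27990.

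\bibitem{berard} P.~B\'erard, \emph{Transplantation et isospectralit\'e.~I}, Math. Ann. \textbf{292} (1992), 547--559.

\bibitem{bose} R.~C. Bose, \emph{Strongly regular graphs, partial geometries and partially balanced designs}, Pacific J. Math. \textbf{13} (1963), 389--419.

\bibitem{bowditch} B.~H. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. \textbf{180} (1998), 145--186.

\bibitem{bh} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{bgg} R.~Brooks, R.~Gornet and W.~H. Gustafson, \emph{Mutually isospectral Riemann surfaces}, Adv. Math. \textbf{138} (1998), 306--322.

\bibitem{buser-iso} P.~Buser, \emph{Isospectral Riemann surfaces}, Ann. Inst. Fourier \textbf{36} (1986), 167--192.

\bibitem{buser-book} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

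\bibitem{buyalo} S.~Buyalo, \emph{Volume entropy of hyperbolic graph surfaces}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 403--417.

\bibitem{cashen-martin} C.~H. Cashen and A.~Martin, \emph{Quasi-isometries between groups with two-ended splittings}, Math. Proc. Cambridge Philos. Soc. \textbf{162} (2017), 249--291.

\bibitem{chlr} T.~Chinburg, E.~Hamilton, D.~D. Long and A.~W. Reid, \emph{Geodesics and commensurability classes of arithmetic hyperbolic $3$-manifolds}, Duke Math. J. \textbf{145} (2008), 25--44.

\bibitem{crisp-paoluzzi} J.~Crisp and L.~Paoluzzi, \emph{Commensurability classification of a family of right-angled Coxeter groups}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2343--2349.

\bibitem{dst} P.~Dani, E.~Stark and A.~Thomas, \emph{Commensurability for certain right-angled Coxeter groups and geometric amalgams of free groups}, Groups Geom. Dyn. \textbf{12} (2018), 1273--1341.

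\bibitem{gaboriau-paulin} D.~Gaboriau and F.~Paulin, \emph{Sur les immeubles hyperboliques}, Geom. Dedicata \textbf{88} (2001), 153--197.

\bibitem{godsil-mckay} C.~D. Godsil and B.~D. McKay, \emph{Constructing cospectral graphs}, Aequationes Math. \textbf{25} (1982), 257--268.

\bibitem{kurasov-muller} P.~Kurasov and J.~Muller, \emph{On isospectral metric graphs}, arXiv:2112.04230.

\bibitem{lafont} J.-F. Lafont, \emph{Diagram rigidity for geometric amalgams of free groups}, J. Pure Appl. Algebra \textbf{209} (2007), 771--780.

\bibitem{vlw} J.~H. van Lint and R.~M. Wilson, \emph{A course in combinatorics}, 2nd ed., Cambridge University Press, 2001.

\bibitem{lsv} A.~Lubotzky, B.~Samuels and U.~Vishne, \emph{Division algebras and noncommensurable isospectral manifolds}, Duke Math. J. \textbf{135} (2006), 361--379.

\bibitem{malone} W.~Malone, \emph{Topics in geometric group theory}, Ph.D. thesis, University of Utah, 2010.

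\bibitem{parlier} H.~Parlier, \emph{Interrogating surface length spectra and quantifying isospectrality}, Math. Ann. \textbf{370} (2018), 1759--1787.

\bibitem{reid} A.~W. Reid, \emph{Isospectrality and commensurability of arithmetic hyperbolic $2$- and $3$-manifolds}, Duke Math. J. \textbf{65} (1992), 215--228.

\bibitem{stark} E.~Stark, \emph{Abstract commensurability and quasi-isometry classification of hyperbolic surface group amalgams}, Geom. Dedicata \textbf{186} (2017), 39--74.

\bibitem{sunada} T.~Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. \textbf{121} (1985), 169--186.

\bibitem{tits} J.~Tits, \emph{A local approach to buildings}, in \emph{The geometric vein}, Springer, 1981, 519--547.

\bibitem{vigneras} M.-F. Vign\'eras, \emph{Vari\'et\'es riemanniennes isospectrales et non isom\'etriques}, Ann. of Math. \textbf{112} (1980), 21--32.

\bibitem{wu-mls} Y.~Wu, \emph{Marked length spectrum rigidity for surface amalgams}, arXiv:2310.09968.

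\bibitem{wu} Y.~Wu, \emph{Iso-length-spectral hyperbolic surface amalgams}, arXiv:2410.11752.

\bibitem{xie} X.~Xie, \emph{Quasi-isometric rigidity of Fuchsian buildings}, Topology \textbf{45} (2006), 101--169.

\end{thebibliography}

\end{document}
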